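# A short proof that the strongly norm-attaining Lipschitz functions need not contain $c_0$ isometrically

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dantas, Medina, Quilis and Roldán found a bounded, uniformly discrete, infinite metric space whose strongly norm-attaining Lipschitz functions contain no isometric copy of $c_0$. We prove their theorem by adding two instances of one elementary inequality. The proof uses a single norming pair and needs no Ramsey theorem, subsequences, case distinctions or Lipschitz-free spaces. The same argument gives a proper counterexample. We also give a short, self-contained proof of their complementary positive theorem.

## 1. Introduction

Let $(M,d)$ be a metric space with a base point. The Banach space $\operatorname{Lip}_0(M)$ consists of the real Lipschitz functions that vanish at the base point, with norm

$$\|f\|=\sup_{x\ne y}\frac{|f(x)-f(y)|}{d(x,y)}.$$

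A pair at which this supremum is attained is a *norming pair* of $f$. The set of functions that have a norming pair is denoted by $\operatorname{SNA}(M)$. We say that $\operatorname{SNA}(M)$ *contains $c_0$ isometrically* if some linear isometry $c_0\to\operatorname{Lip}_0(M)$ has its range in $\operatorname{SNA}(M)$. Adding a constant to a function changes neither its Lipschitz constant nor its norming pairs, so the base point plays no role.

The *separation radius* of $x$ is $R(x)=\inf_{y\ne x}d(x,y)$. The space is *uniformly discrete* if $\inf_xR(x)>0$, and *proper* if its closed bounded sets are compact. We write $\mathbb N=\{1,2,\dots\}$.

Avilés, Martínez-Cervantes, Rueda Zoca and Tradacete [1] proved that $\operatorname{SNA}(M)$ contains an isomorphic copy of $c_0$ for every infinite complete $M$. They asked whether the copy can be chosen isometric. The main theorem of Dantas, Medina, Quilis and Roldán gives a negative answer.

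**Theorem 1** ([4, Theorem 4.1]). *There is an infinite, bounded, uniformly discrete, complete metric space $M$ such that no point attains its separation radius and $\operatorname{SNA}(M)$ does not contain $c_0$ isometrically.*

### Previous proofs

I know of two routes to Theorem 1. Both apply to $\mathbb N$ with the metric $1+1/\max\{x,y\}$, which we use too. This metric already appears in work of Cúth and Johanis [3, Remark 10].

1. **Ramsey's theorem.** The proof in [4] chooses a norming pair for every basis vector and colours pairs of indices according to how the norming pairs intersect. It applies Ramsey's theorem with four colours and reduces to two cases: disjoint pairs, and pairs with a common point. Each case has its own estimates and choices of signs, based on three preliminary lemmas.

2. **Lipschitz-free spaces.** Choi, Jung, Lee and Roldán [2, Section 3] obtain counterexamples by relating the problem to isometric copies of $\ell_1$ in the Lipschitz-free space $\mathcal F(M)$. Ostrovska and Ostrovskii [5, Theorem 2.1] had characterized the existence of such copies by minimum-weight perfect matchings, and had shown that there are none for this metric. Their argument shortens when only finitely supported elements are needed. It still extracts a subsequence of pairs that are disjoint or have a common point, and it modifies a transportation plan separately in each case.

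### What is new

Both routes analyse the relative position of infinitely many norming pairs. We show that this analysis can be dropped. **One norming pair of one basis vector forces all but finitely many basis vectors to have oscillation at most $1$.** Since all nonzero distances exceed $1$, those vectors have no norming pair at all.

The new step is the pointwise estimate (2) below. The facts recorded in [4, Lemmas 3.1 and 3.2] also appear in the argument, but they are read off from the two displayed inequalities and are not assumed.

Section 2 is the entire proof of Theorem 1. Section 3 shows that the same proof gives [4, Theorem 4.4], for which [4] uses a second, longer Ramsey argument. Section 4 gives a short proof of the positive result [4, Theorem 4.2]. The three statements are due to [4], and the contribution here is the proofs. None of the proofs relies on a cited result.

## 2. Proof of Theorem 1

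Let $M=\mathbb N$, with

$$d(x,y)=1+\frac1{\max\{x,y\}}\qquad(x\ne y).$$

All nonzero distances lie in $(1,\frac32]$. Hence $d$ is a metric, and $M$ is bounded, uniformly discrete and therefore complete. Every separation radius equals $1$ and is not attained.

Suppose that $f_1,f_2,\ldots\in\operatorname{SNA}(M)$ are the images of the unit vectors of $c_0$ under a linear isometry. Every sum $\pm f_1\pm\dots\pm f_N$ is $1$-Lipschitz, so

$$\sum_{n\ge1}|f_n(x)-f_n(y)|\le d(x,y)\qquad(x,y\in M).\tag{1}$$

Choose $a<b$ with $|f_1(a)-f_1(b)|=d(a,b)$. By (1), $f_n(a)=f_n(b)$ for every $n\ge2$. Subtracting a constant from each such $f_n$, we may assume that $f_n(a)=f_n(b)=0$.

Now add the inequalities (1) for the pairs $(x,a)$ and $(x,b)$. The two terms with $n=1$ sum to at least $d(a,b)$, so

$$2\sum_{n\ge2}|f_n(x)|\ \le\ d(x,a)+d(x,b)-d(a,b)\ \le\ 1+\frac2x-\frac1b.\tag{2}$$

For $x\ge2b$, this gives $|f_n(x)|\le\frac12$ for all $n\ge2$. At each of the finitely many points $x<2b$, the same bound holds for large $n$, because the series converges. Thus, for large $n$,

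$$|f_n(x)-f_n(y)|\le1<d(x,y)\qquad\text{for all }x\ne y.$$

Since $\|f_n\|=1$, the function $f_n$ has no norming pair. This is a contradiction. $\qquad\blacksquare$

## 3. The same proof gives a proper counterexample

**Theorem 2** ([4, Theorem 4.4]). *There is an infinite, proper, uniformly discrete, complete metric space $M$ such that every point attains its separation radius and $\operatorname{SNA}(M)$ does not contain $c_0$ isometrically.*

*Proof.* Let $M=\mathbb N$, with

$$d(x,y)=x+y+\frac1{\max\{x,y\}}\qquad(x\ne y).$$

For distinct $x,y,z$ we have $d(x,z)+d(z,y)>x+y+2>d(x,y)$, so $d$ is a metric. It is uniformly discrete and all its balls are finite. Hence $M$ is complete and proper, and every separation radius is attained.

Suppose that $\operatorname{SNA}(M)$ contains $c_0$ isometrically, and take $f_n$, $a$ and $b$ as in Section 2. Estimate (2) becomes

$$2\sum_{n\ge2}|f_n(x)|\ \le\ d(x,a)+d(x,b)-d(a,b)\ \le\ 2x+\frac2x-\frac1b.$$

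As before, for large $n$ we get $|f_n(x)|\le x$ at every point $x$. Then $|f_n(x)-f_n(y)|\le x+y<d(x,y)$ for all $x\ne y$, a contradiction. $\qquad\blacksquare$

## 4. Every infinite counterexample is uniformly discrete

This section is not needed for Theorems 1 and 2.

**Theorem 3** ([4, Theorem 4.2]). *If a metric space $M$ is not uniformly discrete, then $\operatorname{SNA}(M)$ contains $c_0$ isometrically.*

We do not assume that $M$ is complete. The proof in [4] uses two theorems of [1], Ramsey's theorem and two different constructions of functions. We use one construction, in which each basis vector is the difference of two tent functions on tangent balls.

Tent functions are used in [4], and differences of tents are the simplest instance of the functions built from matchings in [6]. Our selection of points follows the proof of [5, Theorem 2.1], which is in turn close to that of [3, Theorem 5].

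**Lemma 4.** *Let $a_1,b_1,a_2,b_2,\dots$ be distinct points of $M$, forming a set $Z$. Suppose that $r\colon Z\to[0,\infty)$ satisfies*

$$r(z)+r(z')\le d(z,z')\qquad(z\ne z'),$$

*with equality for each pair $\{a_n,b_n\}$. Then $\operatorname{SNA}(M)$ contains $c_0$ isometrically. If there are only $k$ pairs, it contains $\ell_\infty^k$ isometrically.*

*Proof.* For $z\in Z$ put $t_z(x)=\max\{0,\,r(z)-d(x,z)\}$. These functions are $1$-Lipschitz, and at each point at most one of them is nonzero. We claim that

$$\sum_{z\in Z}|t_z(x)-t_z(y)|\le d(x,y).$$

This is clear if at most one term is nonzero. Otherwise there are $z\ne z'$ with $t_z(x)>0$ and $t_{z'}(y)>0$, and the sum equals

$$r(z)+r(z')-d(x,z)-d(y,z')\ \le\ d(z,z')-d(x,z)-d(y,z')\ \le\ d(x,y).$$

For $\lambda$ in $c_0$ (or in $\ell_\infty^k$), let $f_\lambda=\sum_n\lambda_n(t_{a_n}-t_{b_n})$. By the claim, $f_\lambda$ is $\|\lambda\|_\infty$-Lipschitz. Each $t_z$ equals $r(z)$ at $z$ and vanishes on the rest of $Z$, so

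$$f_\lambda(a_n)-f_\lambda(b_n)=\lambda_n\,d(a_n,b_n).$$

Choose $n$ with $|\lambda_n|=\|\lambda\|_\infty$. We see that $f_\lambda$ has Lipschitz constant $\|\lambda\|_\infty$ and norming pair $(a_n,b_n)$. Subtracting from $f_\lambda$ its value at the base point gives the required linear isometry. $\qquad\blacksquare$

*Proof of Theorem 3.* In each case we find points and radii as in Lemma 4.

**Case 1: $M$ contains a Cauchy sequence of distinct points.** Let $p$ be its limit in the completion of $M$. Write $|x|=d(x,p)$ and

$$g(a,b)=\tfrac12\bigl(|a|+|b|-d(a,b)\bigr).$$

The triangle inequality gives $0\le g(a,b)\le\min\{|a|,|b|\}$.

If $g$ vanishes on all pairs of distinct points in some tail of the sequence, split that tail into pairs and take $r(z)=|z|$.

Otherwise, we can choose inductively points $a_n\ne b_n$ of the sequence such that

$$g_n:=g(a_n,b_n)>0,\qquad |a_{n+1}|,\,|b_{n+1}|<g_n/2.$$

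In particular, $(g_n)$ is decreasing. For $z\in\{a_n,b_n\}$ put $r(z)=|z|-g_n\ge0$. Then $r(a_n)+r(b_n)=d(a_n,b_n)$. If $z$ belongs to the $n$th pair and $z'$ to a later pair, then $2|z'|<g_n$, so

$$d(z,z')\ \ge\ |z|-|z'|\ >\ |z|-g_n+|z'|\ \ge\ r(z)+r(z').$$

This also shows that all the chosen points are distinct.

**Case 2: $M$ contains no such sequence.** Choose $a_n\ne b_n$ with $d(a_n,b_n)\to0$. The sequence $(a_n)$ has no Cauchy subsequence. Indeed, interlacing one with the corresponding $b_n$ would give a Cauchy sequence with infinitely many different terms.

Thus the set $\{a_n:n\in\mathbb N\}$ is not totally bounded. After passing to a subsequence, there is $\delta>0$ such that $d(a_n,a_m)\ge3\delta$ for $n\ne m$ and $d(a_n,b_n)\le\delta$ for all $n$. Points of different pairs are then at distance at least $\delta$. Take $r(a_n)=r(b_n)=d(a_n,b_n)/2$. $\qquad\blacksquare$

**Remark 5.** The passage to large $n$ in Section 2 cannot be replaced by an argument with a fixed number of basis vectors. For that space, $\operatorname{SNA}(M)$ contains every $\ell_\infty^k$ isometrically. To see this, apply Lemma 4 to the pairs $(i,k+i)$, $1\le i\le k$, with

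$$r(i)=\frac12+\frac1{2k}\quad(i\le k),\qquad r(j)=\frac12-\frac1{2k}+\frac1j\quad(k<j\le2k).$$

For $i<j\le2k$ we have $r(i)+r(j)\le1+1/j=d(i,j)$, with equality when $i\le k<j$.
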